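# Quantum Toroidal and Shuffle Algebras at All Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel and the image of the homomorphism from the positive half of quantum toroidal $\mathfrak{sl}_n$, $n\ge3$, to the shuffle algebra of the cyclic quiver, over every field and for all values of the parameters. This map is an isomorphism exactly when none of $q_1,q_2,q_3$ is a root of unity. At roots of unity, we give a PBW basis and defining relations for its image. Both results come from a PBW theorem over $\mathbb Z[q^{\pm1},t^{\pm1}]$, which we prove by varying the slope.

## Chapter I. Introduction

### 1.1 Overview

This paper concerns the homomorphism
$$\Upsilon:U^+_{q,t}(\ddot{\mathfrak{sl}}_n)\longrightarrow \mathcal S^+$$
from half of the quantum toroidal algebra to the **shuffle algebra** of the cyclic quiver [E], [FO]. Both sides make sense for any field $\Bbbk$ and any $q,t\in\Bbbk^\times$. We write
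$$q_1=qt,\qquad q_2=q/t,\qquad q_3=q^{-2}.$$

Neguţ proved that $\Upsilon$ is an isomorphism when $q,t$ are indeterminates ([N1, Theorem I.1], [N2]). He later proved generation in degree one for all quivers in characteristic $0$ [N3], under a hypothesis which here asks for an embedding $\Bbbk\subset\mathbb C$ with $|q_1|,|q_2|<1$. The corresponding presentation is due to Neguţ, Sala and Schiffmann [NSS]. For arbitrary parameters in characteristic $0$, [N4] shows that the image is cut out by generalized wheel conditions, without determining them. Our first result gives the exact range of the isomorphism.

**Theorem I.1.** *Let $\Bbbk$ be any field. For $n\ge3$, the following are equivalent:*

*(a) $\Upsilon$ is injective; (b) $\Upsilon$ is surjective; (c) none of $q_1,q_2,q_3$ is a root of unity.*

*For every $n\geq 1$, the algebra $\mathcal S^+$ is generated in degree one if and only if the elements $(1,q_1),(-1,q_2),(0,q_3)$ of $\mathbb Z/n\times\Bbbk^\times$ are distinct and have infinite order.*

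In characteristic $0$, much of the implication (c) $\Rightarrow$ (b) could also be extracted from [N3] by the local argument of Section 4.3. The main new content lies in the next two theorems, which describe what happens when (c) fails.

Let $\mathcal A$ be the subalgebra of the shuffle algebra generated in degree one over $\mathbb F=\mathbb Z[q^{\pm1},t^{\pm1}]$. In Chapter II we construct **root vectors** in $\mathcal A$, as iterated $q$-commutators. There is one vector $E_\alpha$ for each real root $\alpha$. There are $n$ vectors $\Theta_{j,s}$ for each imaginary root $s\mathbf v$ with $\mathbf v$ primitive, and $\pi_{j,s}$ denote their power sums. Write $\doteq$ for equality up to a unit of $\mathbb F$, put $\{s\}=1+q^2+\dots+q^{2s-2}$, and consider the $n\times n$ matrices
$$C(s)=-\{s\}(1-q_1^{-s}\sigma^{-1})(1-q_2^{-s}\sigma),\qquad(\sigma a)_j=a_{j+1}.$$

**Theorem I.2.** *For $n\ge3$ and any generic slope vector, the ordered monomials in the root vectors form an $\mathbb F$-basis of $\mathcal A$. The Hopf pairing is the tensor product of its restrictions to the various slopes, where it is given by*
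$$\langle E_\alpha^r,E_\alpha^r\rangle\doteq(1-q^2)^{r(|\alpha|-1)}\{1\}\cdots\{r\},\qquad
\langle\pi_{i,s},\pi_{j,s}\rangle=\frac{s\,\nu^s\,C_{ji}(s)}{1-q^2}\tag{1.1}$$
*with $\nu\doteq(1-q^2)^{|\mathbf v|}$.*

**Theorem I.3.** *Let $n\ge3$, let $\Bbbk$ be any field, and suppose that $q^2\ne1$ has order $\ell\le\infty$.*

*(a) The image of $\Upsilon$ is the ordered tensor product of the algebras $\Bbbk[E_\alpha]/(E_\alpha^\ell)$ and $\Bbbk[\Theta_{j,s}]/\mathcal R_{\mathbf v}$. The latter is a polynomial algebra with $\varrho(s)$ generators of degree $s\mathbf v$. In characteristic $0$, the ideal $\mathcal R_{\mathbf v}$ is generated by the elements $\sum_i a_i\pi_{i,s}$ with $C(s)a=0$, and*
$$\varrho(s)=\begin{cases}0&\text{if }q_3^s=1,\\ n-\delta_{q_1^{ns},1}-\delta_{q_2^{ns},1}&\text{otherwise.}\end{cases}$$
*In positive characteristic, $\mathcal R_{\mathbf v}$ and $\varrho$ are given in Proposition IV.1.*

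*(b) The kernel of $\Upsilon$ is generated by the $E_\alpha^\ell$, the $\mathcal R_{\mathbf v}$, the commutators $[\Theta_{i,a},\Theta_{j,b}]$ for each $\mathbf v$, and the sporadic elements (3.1). The commutators may be omitted unless $q_1,q_2,q_3$ are all roots of unity. The sporadic elements may be omitted unless $\{2\}=0$, or $n=3$ and $\{3\}=0$.*

*(c) An element of $\mathcal S^+$ lies in the image if and only if it is orthogonal to the kernel at the parameters $(q,t^{-1})$.*

The elementary case $q^2=1$ is Remark IV.2. We do not claim that the list in (b) is minimal. In particular, we do not decide whether the commutators are non-zero when all three parameters are roots of unity. For $n\le2$, we only prove the criterion in Theorem I.1.

Results of this kind were known for one color at roots of unity [FJMMT], and for modular Yangians of finite type $A$ [CHH]. Other integral forms, with more generators than $\mathcal A$, appear in [N5] and [JN]. The slope subalgebras we use come from [N1]. Our imaginary root vectors follow Damiani [D] and Beck [B], and our use of empty lattice polygons follows Burban and Schiffmann [BS], [S]. The new tool is a concave function of the slope vector, which rules out unwanted relations without dividing by any resonance factor.

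The remainder of this Chapter fixes notation. Chapter II constructs the root vectors, Chapter III proves Theorem I.2, and Chapter IV specializes the parameters. Routine verifications are stated as Exercises, and all of them are proved in Chapter V.

### 1.2 Basic notions on shuffle algebras

Until Section 4.3 we assume $n\ge3$. Let $I=\mathbb Z/n$ and $\mathbb K=\mathbb Q(q,t)$. A subscript will indicate the base ring, which is $\mathbb F$ by default. A **degree** is a pair $\gamma=(\mathbf k,d)\in\mathbb N^I\times\mathbb Z$, and its **length** is $|\gamma|=\sum k_i$. Let $\varsigma^i$ be the standard basis of $\mathbb Z^I$ and $\delta=\sum\varsigma^i$. Set
$$(\gamma,\gamma')=\sum_i(2k_ik_i'-k_ik'_{i+1}-k_{i+1}k_i'),\qquad[x,y]_q=xy-q^{(\deg x,\deg y)}yx.$$

The algebra $U=U^+_{q,t}(\ddot{\mathfrak{sl}}_n)$ has generators $e_{i,d}$ of degree $(\varsigma^i,d)$. Generators of distinct non-adjacent colors commute, and
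$$[e_{i,a},e_{j,b+1}]_q+t^\varepsilon[e_{j,b},e_{i,a+1}]_q=0\qquad(j=i+\varepsilon,\ \varepsilon\in\{0,\pm1\}),\tag{1.2}$$
$$[e_{i,a},[e_{i,a'},e_{j,b}]_q]_q+[e_{i,a'},[e_{i,a},e_{j,b}]_q]_q=0\qquad(j=i\pm1).\tag{1.3}$$
When the two summands of a relation coincide, we keep only one of them. The **shifts** $e_{i,d}\mapsto e_{i,d+l_i}$ are automorphisms.

Let $\mathcal V_{\mathbf k}$ be the ring of color-symmetric Laurent polynomials with $k_i$ variables of color $i$. Set
$$\zeta_{ii}(z,w)=\frac{q^{-1}z-qw}{z-w},\qquad\zeta_{i,i+1}(z,w)=qtz-w,\qquad\zeta_{i+1,i}(z,w)=tw-qz,$$
and $\zeta_{ij}=1$ otherwise. We extend $\zeta$ multiplicatively to sets of variables. The product of $R$ and $R'$ is the sum of $R(Z')R'(Z'')\zeta(Z',Z'')$ over all splittings of the variables. The degree of $R$ is $(\mathbf k,\ \text{hom deg }R-\sum k_ik_{i+1})$.

The algebra $\mathcal S=\mathcal S^+$ consists of those $R$ which vanish when three variables of colors $i,i\pm1,i$ equal $q^{-1}z,t^{\pm1}z,qz$. The map $\Upsilon$ sends $e_{i,d}$ to $z^d\in\mathcal V_{\varsigma^i}$, and $\mathcal A=\Upsilon(U)$. These conventions agree with [N1] after clearing denominators and twisting the product by a sign bicharacter, which affects none of our statements.

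The **coproduct** $\Delta R$ is the expansion of $R(Z',Z'')/\zeta(Z',Z'')$ in the range $|Z'|\gg|Z''|$, summed over the possible numbers of variables in $Z'$. It is coassociative, and we denote its iterated homogeneous components by $\Delta_{\gamma_1,\dots,\gamma_r}$. The **support** of $R$ is the set of $\gamma'$ with $\Delta_{\gamma',\gamma''}R\ne0$. For $j=i+\varepsilon$ and $a=(\varsigma^i,\varsigma^j)$, we have
$$\frac{\zeta_{ij}(z,w)}{\zeta_{ji}(w,z)}=\frac{q^a-t^\varepsilon z/w}{1-q^at^\varepsilon z/w}.\tag{1.4}$$
Therefore, if $\Delta x=\sum x'\otimes x''$ and $\Delta y=\sum y'\otimes y''$, then
$$\Delta(xy)=\sum q^{(\deg x'',\deg y')}x'y'\otimes x''y''+\text{corrections}.\tag{1.5}$$
A correction arises from a term with $x'',y'$ of positive length, by multiplying $y'$ and $x''$ by symmetric Laurent polynomials of degrees $-r$ and $r$, where $r>0$. Such multiplications preserve $\mathcal A$, and hence so does $\Delta$.

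Define $\langle R,e_{i_1,d_1}\cdots e_{i_N,d_N}\rangle$ as the coefficient of $z_1^{d_1}\cdots z_N^{d_N}$ in $R/\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)$, expanded in $|z_1|\gg\dots\gg|z_N|$. Extend it antilinearly in the second argument for the involution $\bar t=t^{-1}$. Then $\langle R,xy\rangle=\langle\Delta R,x\otimes y\rangle$, and only $R=0$ is orthogonal to all words.

**Exercise I.4.** *(a) We have $\langle\Upsilon x,y\rangle=\overline{\langle\Upsilon y,x\rangle}$, so we obtain a Hermitian form on $\mathcal A$. (b) Every $R\in\mathcal S_\Bbbk$ is orthogonal to the ideal of defining relations of $U$.*

In particular, the kernel of $\mathcal A\otimes\Bbbk\to\mathcal S_\Bbbk$ is the left radical of the specialized form.

### 1.3 Basic notions on slopes

A **root** is a degree $([i;j),d)$, where $[i;j)=\varsigma^i+\dots+\varsigma^{j-1}$ and $i<j$. It is **imaginary** if $n\mid j-i$, and **real** otherwise. Real roots are primitive vectors. Given a **slope vector** $\mathbf m\in\mathbb R^I$, define the **height** and **slope** by
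$$h(\mathbf k,d)=\mathbf m\cdot\mathbf k-d,\qquad\mu(\gamma)=h(\gamma)/|\gamma|.$$
We draw $\gamma$ as the vector $(|\gamma|,h(\gamma))$. Note that the corrections in (1.5) raise the height of the first factor. Adding a multiple of $\delta$ to $\mathbf m$ only shears the picture. We call $\mathbf m$ **generic** if degrees of equal slope are proportional. On a line through a generic point, all but countably many points are generic.

An element of degree $\gamma$ is **semistable** if all non-zero $\gamma'$ in its support have $\mu(\gamma')\ge\mu(\gamma)$. It is **stable** if the inequality is strict for $\gamma'\neq\gamma$. These notions agree if $\mathbf m$ is generic and $\gamma$ is primitive. Let $\mathcal B_\gamma\subset\mathcal S_{\mathbb K}$ be the space of semistable elements. We use the following results for indeterminate parameters.

**Theorem I.5** ([N1, Theorems I.1 and V.4]). *(a) $\Upsilon$ is an isomorphism over $\mathbb K$.*

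*(b) For any $\mathbf m$, $\dim\mathcal B_\gamma$ is the number of ways to write $\gamma$ as an unordered sum of roots of slope $\mu(\gamma)$, where each imaginary root comes in $n$ types.*

*(c) If $\mathbf m$ is generic and $\mathbf v$ is imaginary, then $\bigoplus_s\mathcal B_{s\mathbf v}$ is commutative.*

Parts (b) and (c) follow from the identification in *loc. cit.* of the slope subalgebras with $\bigotimes U_q^+(\dot{\mathfrak{gl}}_{l})$, all $l$ being $1$ in case (c). That result is stated for rational $\mathbf m$. In bounded length only finitely many rational hyperplanes matter near a given $\mathbf m$, so it applies to real $\mathbf m$ as well.

**Lemma I.6.** *The space $\mathcal B_\gamma$ is constant on any connected set of slope vectors on which its dimension is constant.*

*Proof.* Semistability is a closed condition, given by a locally finite family of inequalities on $\mathbf m$. Hence $\mathcal B_\gamma(\mathbf m')\subset\mathcal B_\gamma(\mathbf m)$ for all $\mathbf m'$ near $\mathbf m$. ∎

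Now let $\mathbf m$ be generic. A **polygon** is a sequence of degrees $\mathcal P=(\gamma_1,\dots,\gamma_r)$ with strictly increasing slopes, drawn as a convex path. An **ordered product** is $x_1\cdots x_r$ with $x_a\in\mathcal B_{\gamma_a}$.

**Lemma I.7.** *Multiplication identifies $\mathcal S_{\mathbb K}$ with $\bigoplus_{\mathcal P}\mathcal B_{\gamma_1}\otimes\dots\otimes\mathcal B_{\gamma_r}$, compatibly with the forms. Every polygon occurring in $x$ lies weakly above a polygon whose vertices are in the support of $x$.*

*Proof.* By (1.5), the support of an ordered product lies weakly above its polygon $\mathcal P$, and $\Delta_{\mathcal P}(x_1\cdots x_r)=x_1\otimes\dots\otimes x_r$. Looking at a lowest polygon that occurs gives injectivity and the last claim. Together with Hermitian symmetry, the same facts give the compatibility with the forms.

Given $x\neq0$, only finitely many polygons have $\Delta_{\mathcal P}x\ne0$. Choose a lowest one. By coassociativity, $\Delta_{\mathcal P}x\in\bigotimes\mathcal B_{\gamma_a}$. Subtracting its product from $x$ kills this component and changes only components above $\mathcal P$. The process terminates. ∎

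**Lemma I.8.** *Let $x,y$ be semistable with $\mu(x)>\mu(y)$. Then $xy$ is a sum of ordered products with slopes in $[\mu(y),\mu(x)]$. If $x,y$ are stable, then $[x,y]_q$ is a sum of ordered products with slopes in the open interval.*

*Proof.* By (1.5), the supports of $xy$ and $yx$ lie weakly above the polygon $(\deg y,\deg x)$. In the stable case they meet it only at its vertices, and the components at the middle vertex cancel in $[x,y]_q$. Apply Lemma I.7. ∎

## Chapter II. Root Vectors

### 2.1 Points and strips

Let $\Pi=\mathbb Z^2$. The point $(a,y)$ lies in **column** $a$ and has **color** $a$ mod $n$. For $P=(a,y)$ and $Q=(b,y')$ with $a<b$, write $PQ$ for the root $([a;b),y'-y)$. We draw $\Pi$ in the plane so that the segment from $P$ to $Q$ is the vector $(|PQ|,h(PQ))$. The **band** of $PQ$ is the open region between the columns of $P$ and $Q$. Distances to the segment are measured vertically.

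If a real root $PQ$ is a sum of roots, then one summand starts at the color of $P$, and so has the form $PM$. By Theorem I.5(b), $\dim\mathcal B_{PQ}=1$ whenever the open segment contains no point of $\Pi$.

Let $\rho(e_{i,d})$ be the $\Pi\times\Pi$ matrix whose non-zero entries are $q_2^{-ad}$, in the positions $((a,y),(a+1,y+d))$ with $a\equiv i$.

**Exercise II.1.** *The assignment $\rho$ defines a representation of $\mathcal A$.*

For $x$ of degree $(\mathbf k,d)$, the matrix $\rho(x)$ is supported on the pairs with $PQ=\deg x$. Its entries are invariant under translation by $(0,1)$, and are multiplied by $q_2^{-nd}$ under translation by $(n,0)$.

Fix a generic $\mathbf m$ and a primitive imaginary root $\mathbf v=(k\delta,d)$, and shear so that $h(\mathbf v)=0$. Then $\Pi$ lies on horizontal lines $L_j$, $j\in\mathbb Z$, numbered upwards. Each line is an orbit of translation by $\mathbf v$, and $L_i,L_j$ have the same color exactly when $i\equiv j$ mod $n$. Let $\xi_j$ be the shortest root from $L_j$ to $L_{j+1}$, and put $\eta_j=\mathbf v-\xi_j$. The **widths** $w_j=h(\xi_j)>0$ of the strips between consecutive lines satisfy $\sum_{j\in I}w_j=1/k$.

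The $\xi_j$ and $\mathbf v$ form a basis of $\mathbb Z^I\times\mathbb Z$. The **content** $c(\gamma)\in\bigoplus\mathbb Z\xi_j$ is the class of $\gamma$ modulo $\mathbf v$, and we compare contents coordinatewise. Upward roots have content $\ge0$ and downward roots have content $\le0$. A correction in (1.5) adds a positive multiple of $\sum\xi_j$ to the content of the first factor. Put $B=\bigoplus_s\mathcal B_{s\mathbf v}$.

**Lemma II.2.** *Let $x_{j,r}\in\mathcal B_{\xi_j+r\mathbf v}$ and $y_{j,r}\in\mathcal B_{\eta_j+r\mathbf v}$, for $r\ge0$.*

*(a) These spaces and $B$ do not depend on the widths. In a component of $\Delta$ with both factors of positive length, the first factor has content $\ge\xi_j$ for $x_{j,r}$, and content $\ge0$ for $y_{j,r}$ and for elements of $B$.*

*(b) $[x_{j,r},y_{j,r'}]_q\in B$, $\ [x_{i,r},y_{j,r'}]_q=0$ for $i\ne j$, and $[x_{j,0},x_{j,1}]_q=0$.*

*(c) If $b\in\mathcal B_{s\mathbf v}$ is stable, then $[x_{j,r},b]$ and $[y_{j,r},b]$ are semistable.*

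*Proof.* (a) The dimensions are constant as long as all widths are positive, so Lemma I.6 applies. Semistability for all widths gives $c(\gamma')\ge\frac{|\gamma'|}{|\gamma|}c(\gamma)$ on the support. Now use that contents are integral.

(b) Expand by Lemma I.8. An upward root of content $\ge\xi_i$ and slope $<\mu(x_{i,r})$ is longer than $x_{i,r}$, and the same holds for downward roots and $y_{j,r'}$. So no ordered product in the expansion involves both kinds. If $i\ne j$, both kinds are required by the total content.

If $i=j$, take $w_j$ very small. Roots whose content involves another $\xi_l$ are then too steep to occur. A non-horizontal factor would again require both kinds, so the expansion lies in $B$.

Any root occurring in $[x_{j,0},x_{j,1}]_q$ would be $\xi_j+r\mathbf v$ with $0<r<1$, which is impossible.

(c) All factors point in the same direction and have total content $\pm\xi_j$, so there is only one factor. ∎

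### 2.2 Real root vectors

A point $M$ in the band of $PQ$ is **adjacent** to $PQ$ if the closed parallelogram spanned by $PM$ and $MQ$, with diagonal $PQ$, contains no points of $\Pi$ other than vertices. A nearest point to the segment is adjacent.

**Proposition II.3.** *For every real root $\gamma=PQ$, the space $\mathcal B_\gamma$ is spanned by an element $E_\gamma\in\mathcal A$ such that the $(P,Q)$ entry of $\rho(E_\gamma)$ is a unit. If $M$ is adjacent, then $E_\gamma\doteq[x,y]_q$ for some $x,y\in\mathcal A$ whose degrees are $PM$ and $MQ$ in some order.*

*Proof.* In length one, take the generators. Otherwise let $M$ be adjacent, and write $\{PM,MQ\}=\{\alpha,\beta\}$ with $\mu(\alpha)>\mu(\beta)$. Both degrees are primitive. For $x\in\mathcal B_\alpha$ and $y\in\mathcal B_\beta$, we have $[x,y]_q\in\mathcal B_\gamma$. Indeed, any other term in Lemma I.8 would decompose $\gamma$ into roots, one of which would produce a point inside the parallelogram.

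If the color of $M$ differs from those of $P$ and $Q$, take $x=E_\alpha$ and $y=E_\beta$. One of $\rho(xy),\rho(yx)$ has unit entries and the other vanishes.

Otherwise, one of $\alpha,\beta$ is a primitive imaginary root $\mathbf v$. The points $P,Q$ lie on consecutive lines $L_j,L_{j+1}$ for $\mathbf v$, because any line between them would have a point in the parallelogram. Take for $x,y$ the elements $E_{\gamma-\mathbf v}$ and $[E_{\xi_{j+1}},E_{\eta_{j+1}}]_q\in\mathcal B_{\mathbf v}$, in the appropriate order. Under $\rho$, the latter has unit entries along $L_{j+1}$ and vanishes along $L_j$, since $n\ge3$. So $\rho([x,y]_q)$ has unit entries. ∎

Since $\dim\mathcal B_\gamma=1$, the element $E_\gamma$ is unique up to a unit, and $\mathcal B_\gamma\cap\mathcal A=\mathbb FE_\gamma$.

### 2.3 Imaginary root vectors

Fix $\mathbf v$ again. Put $x_{j,0}=E_{\xi_j}$ and $y_{j,0}=E_{\eta_j}$, and let $X_j,Y_j$ be their images under $\rho$. The matrix $S_j=X_jY_j$ acts along $L_j$, and $S'_j=Y_jX_j$ acts along $L_{j+1}$.

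**Exercise II.4.** *One can rescale the $y_{j,0}$ by units so that $S'_j=q_2S_{j+1}$ for all $j$.*

Do so, and normalize $x_{j,r}\doteq E_{\xi_j+r\mathbf v}$ and $y_{j,r}\doteq E_{\eta_j+r\mathbf v}$ by $\rho(x_{j,r})=S_j^rX_j$ and $\rho(y_{j,r})=Y_jS_j^r$. Define
$$\Theta_{j,s}=[x_{j,s-1},y_{j,0}]_q,\qquad\phi_j(u)=1+(1-q^2)\sum_{s\ge1}\Theta_{j,s}u^s,\qquad\frac{u\phi_j'(u)}{\phi_j(u)}=(1-q^2)\sum_{s\ge1}\pi_{j,s}u^s.$$
The **root vectors** are the $E_\alpha$ and the $\Theta_{j,s}$. An **ordered monomial** is a product of root vectors with weakly increasing slopes. By (1.5) and Lemma II.2, the part $\Delta_0$ of $\Delta$ with first factor of content $0$ makes $B$ into a bialgebra. Its primitive elements are the stable ones.

**Proposition II.5.** *(a) $[x_{j,r},y_{j,r'}]_q=\Theta_{j,r+r'+1}$, and $\phi_j(u)$ is group-like for $\Delta_0$.*

*(b) We have*
$$[x_{j,r},\pi_{i,s}]=C_{ji}(s)\,x_{j,r+s},\qquad[y_{j,r},\pi_{i,s}]=-C_{ji}(s)\,y_{j,r+s}.\tag{2.1}$$

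*(c) $B$ is the polynomial algebra on the $\Theta_{j,s}$.*

*(d) Formulas (1.1) hold.*

*Proof.* Fix $j$ and drop it from $x,y,\Theta$. Let $b\in\mathcal B_{s\mathbf v}$ be stable, with $\rho(b)=\lambda S_j^s$ along $L_j$ and $\rho(b)=\lambda'S_j'^{\,s}$ along $L_{j+1}$. Lemma II.2(c) gives
$$[x_r,b]=(\lambda'-\lambda)x_{r+s},\qquad[y_r,b]=(\lambda-\lambda')y_{r+s}.\tag{2.2}$$
By coassociativity and Lemma I.7, in the content $\xi_j$ part of $\Delta b$ the first factor is built from upward roots and the second from downward roots. So this part equals $\sum_r\kappa_r(b)\,x_r\otimes y_{s-1-r}$ for some scalars $\kappa_r(b)$.

(a) For $\theta=\Theta_{j+1,1}$, formula (2.2) reads $x_{r+1}=q_2[x_r,\theta]$ and $y_{r+1}=-q_2[y_r,\theta]$. Since $\theta$ commutes with $[x_r,y_{r'}]_q\in B$, the first claim follows.

Next we show by induction that the content $\xi_j$ part of $\Delta x_r$ is
$$x_r\otimes1+\tau\sum_{a=1}^rx_{r-a}\otimes\Theta_a,\qquad\tau=q_2q^2\kappa_0(\theta).\tag{2.3}$$
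Apply (1.5) to $x_{r+1}=q_2[x_r,\theta]$. By Lemma II.2(a), no corrections contribute. The term $\theta\otimes1$ raises the index of each $x$ in (2.3), and $1\otimes\theta$ contributes nothing since $B$ is commutative. Finally, the terms $1\otimes x_r$ and $\kappa_0(\theta)x_0\otimes y_0$ together contribute $\tau x_0\otimes\Theta_{r+1}$.

The component $x_0\otimes(\cdot)$ of $\Delta[x_0,x_1]_q=0$ gives $(1-q^4)x_1+q^2\tau[x_0,\Theta_1]=0$. By (2.2), $[x_0,\Theta_1]=-(1+q^{-2})x_1$. Hence $\tau=1-q^2$. Applying (1.5) and (2.3) to $[x_r,y_0]_q$ now yields
$$\Delta_0\Theta_{r+1}=\Theta_{r+1}\otimes1+1\otimes\Theta_{r+1}+(1-q^2)\sum_{a=1}^r\Theta_{r+1-a}\otimes\Theta_a,$$
so $\phi_j(u)$ is group-like.

(b) By (a), the $\pi_{i,s}$ are stable. The series $\rho(\phi_i(u))$ equals $\frac{1-q^2S_iu}{1-S_iu}$ along $L_i$, equals $\frac{1-q^{-2}S_i'u}{1-S_i'u}$ along $L_{i+1}$, and equals $1$ along lines of other colors. Thus $\rho(\pi_{i,s})$ is $\{s\}S_i^s$ along $L_i$ and $-q^{-2s}\{s\}S_i'^{\,s}$ along $L_{i+1}$. Now (2.2) and Exercise II.4 give (2.1), with
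$$C_{jj}(s)=-\{s\}(1+q^{-2s}),\qquad C_{j,j+1}(s)=\{s\}q_2^{-s},\qquad C_{j,j-1}(s)=\{s\}q_1^{-s}.$$

(c) We have $\det C(s)\doteq\{s\}^n(1-q_1^{ns})(1-q_2^{ns})\ne0$. So the $\pi_{i,s}$ are linearly independent primitive elements, and hence algebraically independent. They generate $B$ by Theorem I.5(b).

(d) Write $\|x\|=\langle x,x\rangle$. Comparing the content $\xi_j$ parts of the coproducts in $[x_0,\pi_{i,s}]=C_{ji}(s)x_s$ gives $\kappa_r(\pi_{i,s})=(q^{-2}-1)C_{ji}(s)$. Therefore
$$\langle\pi_{i,s},\Theta_{j,s}\rangle=(q^{-2}-1)C_{ji}(s)\,\|x_r\|\,\|y_{s-1-r}\|\qquad\text{for all }r.\tag{2.4}$$
By (2.3) and (2.4),
$$\|x_{r+1}\|=q_1\langle x_{r+1},x_r\theta\rangle=q_1(1-q^2)\|x_r\|\,\langle\Theta_{j,1},\theta\rangle=\nu\|x_r\|,\qquad\nu=q^{-2}(1-q^2)^2\|x_0\|\|y_0\|.$$
Since (2.4) is independent of $r$, we also have $\|y_{r+1}\|=\nu\|y_r\|$. Hermitian symmetry shows that $\nu$ is independent of $j$. As $\pi_{j,s}=s\Theta_{j,s}+\text{products}$, the second formula in (1.1) follows.

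We now prove $\|E_\gamma\|\doteq(1-q^2)^{|\gamma|-1}$ by induction on length, which also gives the value of $\nu$. Let $M$ be a nearest point to the segment $\gamma=PQ$. If $M$ has the color of $P$ or $Q$, then $E_\gamma$ is some $x_r$ or $y_r$ with $r\ge1$, and the recursions above apply.

Otherwise, $E_\gamma\doteq[E_\alpha,E_\beta]_q$ with $(\alpha,\beta)=-1$. Slide all points of the color of $M$ vertically until $M$ reaches the segment. No point meets the open segments $PM$ or $MQ$ on the way. By Lemma I.6, $E_\alpha$ and $E_\beta$ are semistable near the final position, hence stable there, and they now have the same slope. So (1.5) gives $\Delta_{\alpha,\beta}[E_\alpha,E_\beta]_q=(1-q^{-2})E_\alpha\otimes E_\beta$, whence $\|E_\gamma\|\doteq(1-q^2)\|E_\alpha\|\|E_\beta\|$.

Finally, $\Delta_{\alpha,\dots,\alpha}E_\alpha^r=\{1\}\cdots\{r\}E_\alpha^{\otimes r}$ by (1.5). ∎

By Lemma I.7, the ordered monomials form a $\mathbb K$-basis of $\mathcal S_{\mathbb K}$. To prove Theorem I.2, it remains to show that they span $\mathcal A$ over $\mathbb F$.

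## Chapter III. Straightening

Let $J$ be the kernel of $U\to\mathcal A$. We lift root vectors to $U$ arbitrarily. By Lemma II.2(b) and (2.1), $J$ contains the **sporadic elements**
$$[x_{i,r},y_{j,r'}]_q\quad(i\ne j),\qquad[x_{j,0},\Theta_{l,1}]-q_2C_{jl}(1)[x_{j,0},\Theta_{j+1,1}],\tag{3.1}$$
which we take for all generic $\mathbf m$ and all $\mathbf v$ of length $n$.

**Proposition III.1.** *For every generic $\mathbf m$:*

*(a) The ordered monomials span $\mathcal A$ over $\mathbb F$.*

*(b) $J$ is generated by the commutators $[\Theta_{i,a},\Theta_{j,b}]$ for each $\mathbf v$, and the elements (3.1). The latter may be omitted after inverting $\{2\}$, and also $\{3\}$ if $n=3$.*

The proof occupies this Chapter and proceeds by induction on the length $N\ge2$.

### 3.1 Active pairs

Let $\mathcal U$ be the quotient of $U$ by the ideal generated by the elements of $J$ of length $<N$. It agrees with $\mathcal A$ in lengths $<N$. Fix $\gamma=(\mathbf k,d)$ of length $N$, and normalize all slope vectors by $h(\gamma)=0$. They form an affine space of dimension $n-1$. For a generic $\mathbf m_0$, put
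$$D=\sum_{0<|\alpha|<N,\ h(\alpha)\le0}\mathcal U_\alpha\,\mathcal U_{\gamma-\alpha}.$$

**Lemma III.2.** *$D$ is spanned by the ordered monomials with at least two factors.*

*Proof.* By induction, $D$ is spanned by products of root vectors whose path has an intermediate vertex of height $\le0$. If such a product is not ordered, it has at least three factors. Rewrite two consecutive factors of decreasing slope, using Lemma I.8 and the induction hypothesis. This lowers the path and keeps all slopes in a fixed bounded interval. Only finitely many paths are available, so the process terminates. ∎

If $\gamma$ is not imaginary, factors of equal slope in these monomials commute by shorter relations. In that case $D$ embeds in $\mathcal A$.

Suppose now that $D'$ is a *proper* submodule of $\mathcal U_\gamma$ containing $D$. Define
$$\Sigma=\{\alpha:\ 0<|\alpha|<N,\ \ \mathcal U_\alpha\,\mathcal U_{\gamma-\alpha}\not\subset D'\},\qquad f(\mathbf m)=\min_{\alpha\in\Sigma}h_{\mathbf m}(\alpha).$$
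The set $\Sigma$ is non-empty and has positive height at $\mathbf m_0$. So $f$ is a minimum of finitely many affine functions, and $f(\mathbf m_0)>0$.

If $\mathbf m$ is generic and $f(\mathbf m)=h(\alpha)>0$ with $\alpha\in\Sigma$, we call $(\alpha,\beta)=(\alpha,\gamma-\alpha)$ an **active pair** at $\mathbf m$. The **rectangle** of a root $PQ$ is the open axis-parallel rectangle with diagonal $PQ$. A color $c$ is **free** if $k_{c-1}=k_c>0$. Moving all points of a free color vertically preserves our normalization.

**Lemma III.3.** *(a) If $(\alpha,\beta)$ is active, then some product of two root vectors of degrees $\alpha,\beta$ lies outside $D'$. If $\alpha$ or $\beta$ is real, its rectangle contains no point of $\Pi$.*

*(b) For every free color, $\Sigma$ contains a degree whose height is non-constant when that color moves.*

*Proof.* (a) Some product of two ordered monomials of degrees $\alpha,\beta$ lies outside $D'$. If either had several factors, the convexity of its path would give an element of $\Sigma$ lower than $\alpha$.

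Suppose the rectangle of the real root $\alpha=PQ$ contains points. Among them, one nearest to the segment is adjacent. By Proposition II.3, $E_\alpha$ is a combination of products $xy$ with $0<h(x)<h(\alpha)$, contradicting minimality. The argument for $\beta$ is the same.

(b) Take a word outside $D'$, and its shortest prefix containing a letter of color $c-1$ or $c$. ∎

### 3.2 Imaginary degrees

Let $\gamma=s\mathbf v$ with $\mathbf v=(k\delta,d)$ primitive. We claim that $\mathcal U_\gamma$ is equal to
$$D'=D+\sum_{j\in I}\ \sum_{r+r'=s-1}\mathbb F\,x_{j,r}y_{j,r'}.$$
Suppose not. An imaginary active pair has height in $\frac1k\mathbb Z$. A real active pair has the form $(PM,MP')$ with $PP'=\gamma$. Here $M$ lies on the line immediately above $P$: otherwise a line of a third color passes between them, and it has a point in one of the two rectangles. So the height of a real active pair is one of the widths.

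At $\mathbf m_0$, real pairs are not active, by the definition of $D'$. Hence $f(\mathbf m_0)\ge1/k$. The set $\Sigma$ contains a degree of length one, so $f\to-\infty$ along an open set of rays from $\mathbf m_0$. Since $n-1\ge2$, one such ray avoids the countable set $\frac1k\mathbb Z^I$.

Let $\mathbf m_1$ be the last point on this ray with $f\ge1/k$. At generic points just beyond it we have $0<f<1/k$, so $f$ is a width, and this width tends to $1/k$ at $\mathbf m_1$. The widths sum to $1/k$, so all the others tend to $0$. This forces $\mathbf m_1\in\frac1k\mathbb Z^I$, a contradiction.

Put $\Theta_j^{r,r'}=[x_{j,r},y_{j,r'}]_q\in\mathcal U$. For $r+r'=s-2$, the shorter relations (2.1) give
$$\Theta_j^{r+1,r'}-\Theta_j^{r,r'+1}=q_2[\Theta_{j,s-1},\Theta_{j+1,1}]=:c_j.\tag{3.2}$$
Thus, modulo the commutators, $\mathcal U_\gamma$ is spanned by ordered monomials in commuting $\Theta$'s and real root vectors. These are independent in $\mathcal A$. This proves both parts of Proposition III.1 in degree $\gamma$.

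### 3.3 Degrees which are not roots

First consider $N=2$, for any $\gamma$. For distinct non-adjacent colors, the generators commute, so $\mathcal U_\gamma=D$. For equal colors, (1.2) rewrites each word of positive height through lower words, so again $\mathcal U_\gamma=D$. For adjacent colors, (1.2) does this for words of height $>1$, and makes the two words of height in $(0,1)$ proportional modulo $D$. In that case $\mathcal U_\gamma/D$ is cyclic.

Now assume that $N\ge3$, that $\gamma$ is not a root, and that $D'=D$ is proper. An active pair consists of two real roots, neither of which starts at the color where the other ends. Hence $\sum_c|k_c-k_{c-1}|=4$, and no endpoint has a free color. So $f$ stays constant when a free color moves. By Lemma III.3(b), there is no free color.

Up to rotating the colors, this leaves $\mathbf k=a\delta+\alpha+\beta$ as in the following table.

| $\alpha$ | $\beta$ | range | colors of consecutive lines, upwards |
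|---|---|---|---|
| $[1;2)$ | $[1;3)$ | $a=0$ or $n=3$ | $3,1,2$ |
| $[2;3)$ | $[1;3)$ | $a=0$ or $n=3$ | $2,3,1$ |
| $[2;3)$ | $[1;4)$ | $n\ge4$, and $a=0$ or $n=4$ | $2,3,4,1$ |
| $[1;2)$ | $[3;4)$ | $n=4$, $a\ge1$ | $1,2,4,3$ |

Outside the table, $\mathcal U_\gamma=D$, and both parts of the Proposition follow.

For degrees in the table we prove (b) here and defer (a) to Section 3.5. Since $J$ does not depend on the slope vector, we are free to choose $\mathbf m_0$. Take $\mathbf v=(\delta,0)$ and order its lines as in the last column. As $\mathbf k$ is primitive, a shift reduces us to $\gamma=\xi_i+\eta_j+a\mathbf v$, with $i\ne j$.

Take $w_i$ and $w_j$ almost equal, so that the lines are almost horizontal. If a root crosses a line whose color occurs in its band, then its rectangle is non-empty. We deduce that an active pair must have contents $\xi_i$ and $-\xi_j$:

- If $a\ge1$, one of the two roots has length $\ge3\ge n-1$. Every color other than its endpoint colors occurs in its band, so it crosses no line. Since the other root points in the opposite direction, both contents are determined.
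- If $a=0$, the root lying over $\beta$ must be $\eta_j$. The only other decomposition is $[1;3)+[2;4)$ in the third row, and there the upward root crosses a line of its middle color.

By Lemma III.3(a), $\mathcal U_\gamma$ is spanned by $D$ and the sporadic elements $F_{r,r'}=[x_{i,r},y_{j,r'}]_q$ with $r+r'=a$. So these elements span the image of $J$ in $\mathcal U_\gamma$. It remains to see when they vanish.

For $a\ge1$, commute the shorter relation $F_{r,r'}=0$, $r+r'=a-1$, with $\Theta_{l,1}$. We obtain
$$C_{il}(1)F_{r+1,r'}=C_{jl}(1)F_{r,r'+1}.$$
The equations for $l=i,j$ have determinant $\doteq\{3\}$ if $n=3$, and $\doteq\{2\}^2$ if $n=4$.

For $a=0$, the element $F_{0,0}$ is a Serre relation in the first two rows. In the third row, $F_{0,0}\doteq[e_2,[e_3,[e_2,e_1]_q]_q]$ for three fixed generators $e_1,e_2,e_3$ of colors $1,2,3$. Part (a) of the following Exercise then applies.

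**Exercise III.4.** *Invert $\{2\}$, and let $e_1,e_2,e_3$ satisfy the Serre relations.*

*(a) In type $A_3$, we have $[e_2,[e_3,[e_2,e_1]_q]_q]=0$.*

*(b) In type $\widehat A_2$, the algebra defined by these relations is free in degrees $(2,1,1)$ and $(2,2,1)$.*

### 3.4 Real roots

Let $\gamma=PQ$ be real. We will show that $\mathcal U_\gamma/D$ is cyclic for some $\mathbf m_0$, modulo (3.1) when $n=3$. As $\mathcal A_\gamma/D$ has rank one and $D$ embeds in $\mathcal A$, this proves part (b) in degree $\gamma$. By Section 3.3, we may assume $N\ge3$.

There are two kinds of pairs of roots with sum $\gamma$.

- Pairs containing an imaginary root. Their height is the distance to the segment of a point of the band with the color of $P$ or $Q$. It does not change when free colors move.
- Pairs $\{PM,MQ\}$, with $M$ of a free color. Their height is the distance from $M$ to the segment. If such a pair is active, Lemma III.3(a) shows that **$M$ is the nearest point of the band on its side of the segment**.

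*The case $n\ge4$.* The band contains points $M_1,M_2$ of two different free colors. Starting from a generic slope vector, move these two colors, and let $u_1,u_2$ be the heights of $M_1,M_2$ over the segment. Choose $\epsilon>0$ such that, on the square $|u_1|,|u_2|<\epsilon$, all other points of the band are at distance $>2\epsilon$. Take $\mathbf m_0$ with $0<u_1<-u_2<\epsilon$, and suppose that $D'=D+\mathbb FE_{PM_1}E_{M_1Q}$ is proper.

Then $f(\mathbf m_0)=-u_2$ or $f(\mathbf m_0)>2\epsilon$. In the first case, move $u_1$ to $-u_1$. Positive values of $f$ at generic points of this path are $|u_1|$, $-u_2$, or larger than $2\epsilon$. By continuity, $f$ remains equal to $-u_2$. This is impossible once $u_1<0$, because $M_2$ is no longer the nearest point below. So $f(\mathbf m_0)>2\epsilon$, and by continuity $f\ge2\epsilon$ on the whole square.

Now fix $0<u_1<\epsilon$ and let $u_2\to-\infty$. While $f>\epsilon$, it can only decrease through an active point approaching the segment from above. No such point is active, since $M_1$ is nearer. So $f$ is bounded below on this ray. Likewise, $f$ is bounded below when $-\epsilon<u_1<0$ and $u_2\to+\infty$. This contradicts Lemma III.3(b).

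*The case $n=3$.* Here $N\ge4$, and after a shift $d=0$. Let $\mathbf v=(\delta,0)$. Choose $\mathbf m_0$ with $h(\mathbf v)=-\epsilon$ very small, and with the free color far from the segment. The nearest points are then $P+\mathbf v$ and $Q-\mathbf v$, on opposite sides. Thus $\gamma=\xi_j+s\mathbf v$ with $s\ge1$. Put
$$z_l=[x_{j,s-1},\Theta_{l,1}],\qquad D'=D+\sum_{l\in I}\mathbb Fz_l.$$
If $D'$ were proper, we would have $f(\mathbf m_0)>\epsilon$. A pair of the second kind is never active at height $>\epsilon$. So $f$ would stay constant as the free color moves, contradicting Lemma III.3(b). Hence the $z_l$ span $\mathcal U_\gamma/D$, and it suffices to prove $z_l=q_2C_{jl}(1)z_{j+1}$.

For $s\ge2$, this follows from $x_{j,s-1}=q_2[x_{j,s-2},\Theta_{j+1,1}]$, the Jacobi identity, and the shorter relation $[\Theta_{l,1},\Theta_{j+1,1}]=0$.

For $s=1$ it is a sporadic relation, and we show that it holds once $\{2\}$ is inverted. Three consecutive lines have exactly one point in each column. These points determine three generators, one of each color, which satisfy the Serre relations of type $\widehat A_2$. By (1.2) and Proposition II.3, the elements $x_{l,0},y_{l,0}$ of the two enclosed strips are unit multiples of these generators or of $q$-commutators of two of them.

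Our form restricts to Lusztig's form on words in the three generators. So by the quantum Gabber–Kac theorem [L, Theorem 33.1.3], all relations between them over $\mathbb K$ follow from the Serre relations. By Exercise III.4(b), the same holds over $\mathbb F[\{2\}^{-1}]$ in degree $\gamma$. Applying this to the two triples of lines which enclose the $j$-th strip, we obtain
$$C_{j,j\pm1}(1)\,z_j=C_{jj}(1)\,z_{j\pm1}.$$
Since $C_{jj}(1)\doteq\{2\}$, the claim follows.

### 3.5 The PBW theorem

It remains to prove Proposition III.1(a) when $\gamma$ is a real root or appears in the table. Apply the algorithm of Lemma I.7 to $x\in\mathcal A_\gamma$. For a polygon with several sides, $\Delta_{\mathcal P}x$ lies in both $\bigotimes\mathcal A_{\gamma_a}$ and $\bigotimes\mathcal B_{\gamma_a}$. By induction, each step therefore subtracts an $\mathbb F$-combination of ordered monomials.

The remainder lies in $\mathcal B_\gamma\cap\mathcal A$. This is $\mathbb FE_\gamma$ for a real root. It is $0$ for the degrees in the table, which are not multiples of roots. This completes the proofs of Proposition III.1 and Theorem I.2. ∎

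## Chapter IV. Special Parameters

### 4.1 The radical of the form

Let $q,t\in\Bbbk^\times$ with $q^2\ne1$. By Theorem I.2, the left radical of $\mathcal A\otimes\Bbbk$ is generated by the radicals in the individual slopes. By (1.1), the radical of $\Bbbk[E_\alpha]$ is $(E_\alpha^\ell)$. Let $\mathcal R_{\mathbf v}$ be the radical of $\Bbbk[\Theta_{j,s}]$.

**Proposition IV.1.** *In characteristic $0$, $\mathcal R_{\mathbf v}$ is as stated in Theorem I.3(a).*

*In characteristic $p$, extend $\Bbbk$ to a perfect field. For $p\nmid s$, let $\widetilde C(s)$ be the matrix over the Witt ring $W(\Bbbk)$ obtained by evaluating $C(s)$ at the Teichmüller lifts of $q,t$. Then $\Bbbk[\Theta_{j,s}]/\mathcal R_{\mathbf v}$ is a polynomial algebra, and $\varrho(p^es)$ is the number of elementary divisors of $\widetilde C(s)$ which divide $p^e$.*

*Proof.* Identify the coefficients of $\phi_j(u)$ with the complete symmetric functions in the $j$-th of $n$ alphabets. Their power sums are $(1-q^2)\pi_{j,s}$. Consider the algebra endomorphism
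$$\Gamma:\pi_{i,s}\mapsto(1-q^2)\sum_jC_{ji}(s)\pi_{j,s}.$$
By (1.1), our form in degree $s\mathbf v$ is $\nu^s(\Gamma x,y)$, where $(\cdot,\cdot)$ is the Hall form. The latter is unimodular, so $\mathcal R_{\mathbf v}=\ker\Gamma$. In characteristic $0$, this kernel is generated by the null vectors of the matrices $C(s)$, whose ranks are found by diagonalizing $\sigma$.

In general, the spectrum of our algebra is $\mathbb W^n$, where $\mathbb W$ is the ring scheme of big Witt vectors [H]. The map $\Gamma$ is the pull-back along the transpose of
$$-(1-[q^2])(1-[q_1^{-1}]\sigma^{-1})(1-[q_2^{-1}]\sigma),$$
where brackets denote Teichmüller elements. In particular, $\Gamma$ is defined integrally.

In characteristic $p$ we have $\mathbb W=\prod_{p\nmid s}W$, and $[a]$ acts on the $s$-th factor by $[a^s]$. The coordinate $X_r$ of that factor has degree $p^rs\mathbf v$. Put each $\widetilde C(s)$ in Smith normal form. Multiplication by $p^e$ on $W$ sends $(X_0,X_1,\dots)$ to $(0,\dots,0,X_0^{p^e},X_1^{p^e},\dots)$, so its pull-back has kernel $(X_0,\dots,X_{e-1})$. In the new coordinates, $\mathcal R_{\mathbf v}$ is thus generated by the first $e$ coordinates for each elementary divisor $p^e$, and by all coordinates for each elementary divisor $0$. ∎

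### 4.2 The kernel and the image

*Proof of Theorem I.3.* Part (a) follows from Section 4.1, and the generators in (b) then come from Proposition III.1(b).

We must still show that the commutators can be omitted unless $q$ and $t$ are both roots of unity. Work in $\mathcal U_{s\mathbf v}\otimes\Bbbk$, as in Section 3.2, and let $a+b=s$. Put
$$\psi(u)=\exp\sum_{r\ge1}(1-q^2)C_{ji}(r)\frac{u^r}r,$$
which lies in $\mathbb F[[u]]$. By (2.1), the map $x\mapsto\phi_i(u)^{-1}x\,\phi_i(u)$ acts on the $x_{j,r}$ as $\psi(uT)$ and on the $y_{j,r}$ as $\psi(uT)^{-1}$, where $T$ raises the index $r$.

Apply this map to $\Theta_j^{0,b-1}$, take the coefficient of $u^a$, and use (3.2). The result is $c_j$ times the coefficient of $u^a$ in $u\psi'/\psi$. On the other hand it equals $(1-q^2)[\Theta_{j,b},\Theta_{i,a}]$, since shorter commutators vanish. Hence
$$[\Theta_{j,b},\Theta_{i,a}]=C_{ji}(a)c_j,\qquad C_{ji}(a)c_j+C_{ij}(b)c_i=0.\tag{4.1}$$

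Suppose that $c_j\ne0$, and take $a=1$. For $i=j$, (4.1) gives $\{2\}=0$ if $s=2$, and $(q^s-q^{-s})(q^{s-2}+q^{2-s})=0$ if $s\ge3$. So $q$ is a root of unity. For $i=j\pm1$, it gives $c_j=\lambda t^{\mp s}c_{j\pm1}$ with $\lambda=-q^{2-s}\{s-1\}$. Going around the cycle in both directions, we get $\lambda^nt^{-ns}=\lambda^nt^{ns}=1$. So $t$ is a root of unity too. This proves (b).

In (c), necessity follows from Exercise I.4(a). Conversely, suppose that $R$ is orthogonal to the kernel at $(q,t^{-1})$. By Exercise I.4(b), $\langle R,\cdot\rangle$ is then a functional on $\mathcal A$ which kills the right radical. It is non-zero on only finitely many of the finite-rank orthogonal blocks indexed by polygons. So it equals $\langle\Upsilon x,\cdot\rangle$ for some $x$, and hence $R=\Upsilon x$. ∎

**Remark IV.2.** If $q^2=1$, then $\zeta_{ii}$ is constant and (1.4) equals $q^a$. The image of $\Upsilon$ is $\prod(qtz_{ia}-z_{i+1,b})$ times the span of the full symmetrizations of monomials. The kernel is generated by all $[e_{i,a},e_{j,b}]_q$, together with the $e_{i,a}^p$ in characteristic $p$. It is non-zero by Theorem I.2, as it contains the $E_\alpha$ of length two.

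*Proof of Theorem I.1 for $n\ge3$, apart from (b) $\Rightarrow$ (c).* Under (c), we have $\ell=\infty$ and all $C(s)$ are invertible. By Theorem I.3, the kernel vanishes at both $(q,t)$ and $(q,t^{-1})$, so $\Upsilon$ is bijective. If (c) fails, then $q^2=1$, or $\ell<\infty$, or some $C(s)$ with $s$ invertible in $\Bbbk$ is singular. In each case the form on $\mathcal A\otimes\Bbbk$ is degenerate, so $\Upsilon$ is not injective. ∎

### 4.3 The local picture

Now let $n\ge1$, and let $g_1,g_2,g_3$ be the three elements of $G=\mathbb Z/n\times\Bbbk^\times$ in Theorem I.1. We write $G$ additively, so $g_1+g_2+g_3=0$. The color and value of a variable form an element of $G$.

Up to constants, $\zeta_{ij}(z,w)$ is $(z-w)^{-\delta_{ij}}$ times the product of the factors $q_az-w$ over those $a$ for which $g_a$ has color $j-i$. The wheel conditions require vanishing at the **triangles** $u,\ u+g_a,\ u+g_a+g_b$ with $a\ne b$. This defines $\mathcal S$ for all $n$. Both $\mathcal S_{\mathbf k}$ and its part generated in degree one are ideals of $\mathcal V_{\mathbf k}$, and we may compare them after enlarging $\Bbbk$.

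We compare their completions, as in [N4] and [CSX]. Make $G$ into a quiver with arrows $u\to u+g_a$. For $\Bbbk$ algebraically closed, a closed point of $\operatorname{Spec}\mathcal V_{\mathbf k}$ is a multiset $\{u_r\}$ of vertices. In local coordinates $z_r=(\text{value of }u_r)(1+x_r)$, the completed ring consists of the power series which are symmetric in the variables at each vertex.

The completed wheel ideal consists of the series which vanish when three variables on a triangle are set equal. The completed part generated in degree one consists of the sums, over all orderings of the multiset, of expressions
$$\operatorname{Sym}\Big[F(x)\prod_{r<r'}(x_r-x_{r'})^{\#\{u_r\to u_{r'}\}-\delta_{u_r,u_{r'}}}\Big]\tag{4.2}$$
with $F$ an arbitrary power series. Indeed, all other factors of $\zeta$ are units. Take $\Bbbk$ so large that the quiver has infinitely many components. Then generation in degree one depends only on $\Bbbk$ and on the lattice of relations between the $g_a$, up to permuting them.

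*End of the proof of Theorem I.1.* Suppose first that the $g_a$ are distinct and of infinite order, and that $n\le2$. Modulo $(1,1,1)$, the multiplicative relations between $q_1,q_2,q_3$ form a cyclic group $\mathbb Z\mathbf b$. The relations between the $g_a$ form a subgroup $\mathbb Zm\mathbf b$, with $m\in\{1,2\}$.

If $\mathbf b=0$, the lattice is the same as for $n=3$. Otherwise, the entries of $m\mathbf b$ are distinct, because no $g_a$ is torsion. They are not three consecutive integers, because the $g_a$ are distinct. After permuting the $q_a$, we may thus assume that $n'=m(b_1-b_2)\ge3$. The cyclic quiver with $n'$ vertices and the permuted parameters has the same lattice $\mathbb Zm\mathbf b$. So generation follows from the case already proved.

If $g_a=g_b$ has infinite order for some $a\neq b$, consider the triangle $\{0,g_a,2g_a\}$. There (4.2) gives the ideal $((x_1-x_2)^2,(x_2-x_3)^2,x_3-x_1)$. It does not contain $x_1-x_2$, so generation fails.

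Finally, suppose that some $g_a$ has finite order. Then our parameters are a specialization of the generic point of a divisor in $\operatorname{Spec}\mathbb F$, at which $g_a$ has finite order and the other two elements have infinite order. At that generic point, consider the configuration $\mathbb Zg_a$ if $g_a\ne0$, and $\{0,g_b\}$ with $b\ne a$ if $g_a=0$. It contains an oriented cycle but no triangle. So all products of generators vanish there, while the wheel ideal is locally the unit ideal.

To specialize this failure, consider the complex $\mathcal F\to\mathcal V_{\mathbf k}\to\mathcal W$. The first map is the shuffle product on a sum of Laurent polynomial rings, one for each ordering of the colors. The second map is restriction to the wheels. All terms are finite over $\mathcal V_{\mathbf k}$ and flat over $\mathbb F$.

Suppose that the complex were exact over $\Bbbk$. By the local criterion of flatness [M, Theorem 22.5], the map $\mathcal V_{\mathbf k}/\operatorname{Im}\mathcal F\to\mathcal W$ would be injective with flat cokernel at the specialization of our configuration. The complex would then be exact at the generic configuration as well, a contradiction. This proves the criterion for all $n$, and with it (b) $\Rightarrow$ (c). ∎

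## Chapter V. Proofs of the Exercises

*Proof of Exercise I.4.* (a) For two words $x,y$, the number $\langle\Upsilon x,y\rangle$ is a sum over color-preserving matchings of their letters. Each summand is a coefficient of the product of the series (1.4) over the inverted pairs. Exchanging the words and inverting the variables transposes the indices in (1.4), which replaces $t$ by $t^{-1}$.

(b) The components of $\Delta R$ satisfy the wheel conditions in each factor. So we may assume that $R$ has the degree of a defining relation. There the wheel conditions are either empty or given by a single surjection onto $\mathbb F[z^{\pm1}]$. Hence $R$ is a $\Bbbk$-combination of elements of $\mathcal S_{\mathbb F}$. These lie in $\Upsilon(U_{\mathbb K})$ by Theorem I.5(a), so (a) applies. ∎

*Proof of Exercise II.1.* We have $\rho(e_{i,a})\rho(e_{j,b})=0$ unless $j=i+1$. Thus the only relation to check is
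$$\rho(e_{i,a})\rho(e_{i+1,b+1})=q_2^{-1}\rho(e_{i,a+1})\rho(e_{i+1,b}),$$
which is immediate. By Theorem I.5(a), $J$ is torsion, so $\rho$ kills it. ∎

*Proof of Exercise II.4.* We have $S'_j=\omega_jS_{j+1}$ for some units $\omega_j$. Rescaling can change the $\omega_j$ arbitrarily, subject to keeping their product fixed. So it suffices to show that $\prod\omega_j=q_2^n$.

Put $Z=X_1\cdots X_n$. From $S_jX_j=X_jS'_j$, we get $S_1Z=(\prod\omega_j)ZS_1$. The degree $(k'\delta,d')$ of $Z$ has height $1/k$, so $k'd-kd'=1$. The behavior of the entries under translation gives $S_1Z=q_2^{n(k'd-kd')}ZS_1$, as required. ∎

*Proof of Exercise III.4.* Write $i$ for $e_i$, so that the Serre relations read $(q+q^{-1})\,iji=iij+jii$.

(a) Using $13=31$, the commutator expands to
$$2321-3212+q^{-2}(2123-1232)-q^{-1}(2213-1322).$$
Substituting the Serre relations in the first four words gives $0$.

(b) In degree $(2,1,1)$ there are four relations. Their middle terms $1213$, $3121$, $1312$, $2131$ have unit coefficients and each occurs in only one relation, so the quotient is free.

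In degree $(2,2,1)$, first impose the relations between $1$ and $2$. They define an algebra $H$ with bases $\{112,211\}$, $\{122,221\}$ and $\{1122,1221,2211\}$ in degrees $(2,1)$, $(1,2)$ and $(2,2)$. We obtain a free module inside $H\cdot3\cdot H$. The six remaining relations have middle terms
$$1{\cdot}3{\cdot}122,\quad21{\cdot}3{\cdot}12,\quad221{\cdot}3{\cdot}1,\quad2{\cdot}3{\cdot}211,\quad12{\cdot}3{\cdot}21,\quad112{\cdot}3{\cdot}2.$$
Each is a basis vector which occurs in only one relation, with unit coefficient. So the quotient is again free. ∎
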